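# Betweenness centrality to additive error λ from O(1/λ) shortest-path computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** KADABRA and its successors approximate all betweenness centralities within λ using, in the worst case, about λ⁻² log(VD/δ) shortest-path computations. Here VD is the vertex diameter and δ is the failure probability. We show that O(λ⁻¹ log(1/δ)) computations suffice on every graph. For constant δ, this is optimal among algorithms that access a directed graph only through such computations. We also strengthen KADABRA's adaptive sampling theorem: our confidence intervals are valid under any stopping rule and shrink like (log τ)/τ after τ computations, instead of 1/√τ. The proofs combine an estimator whose first-order errors cancel with a covering theorem for shortest-path fractions that does not depend on the graph.

## 1. Introduction

Let $G=(V,E)$ be a directed graph with $n\ge2$ vertices, $m$ arcs and positive arc lengths. An undirected edge is treated as two arcs. Let $\sigma_{st}$ be the number of shortest $s$–$t$ paths, and let $f_v(s,t)$ be the fraction of them that have $v$ as an internal vertex. Set $f_v(s,t)=0$ if $s=t$ or there is no path. The betweenness of $v$ is
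$$b(v)=\frac1{n^2}\sum_{s,t\in V}f_v(s,t).$$
The normalization in [1] differs by the factor $n/(n-1)\le 2$. Throughout, $\lambda,\varepsilon,\delta\in(0,1/2]$ and
$$\beta=\max\{\lambda,\ \max_v b(v)\}.$$

An *SSSP run* is one single-source shortest-path computation in $G$ or its reverse, followed by $O(m+n)$ arithmetic operations. As in [1], arithmetic has unit cost. A run takes time $O(m+n)$ on unweighted graphs and $O(m+n\log n)$ in general.

### Previous results

Brandes [2] computes all centralities exactly with $n$ runs. Riondato and Kornaropoulos [3] showed that
$$\omega=O\big(\lambda^{-2}\log(\mathrm{VD}/\delta)\big)$$
random shortest paths give error at most $\lambda$ at every vertex, with probability $1-\delta$. Here VD is the largest number of vertices on a shortest path. In the worst case each sample costs as much as a run.

The main theorem of Borassi and Natale [1] makes this adaptive. Their algorithm KADABRA stops after $\tau\le\omega$ samples, with guarantees that remain valid at the random time $\tau$. Its confidence interval around an estimate $\tilde b(v)$ has width at least of order $\sqrt{\tilde b(v)/\tau}$.

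ABRA [4] and Bavarian [5] give data-dependent bounds through Rademacher averages. The sharpest sample bound I know is that of SILVAN [6]. It has order roughly
$$(\nu+\lambda)\,\lambda^{-2}\log\frac{\rho}{\nu\delta},$$
where $\nu$ bounds the variance of one sample (one may take $\nu=\max_v b(v)$) and $\rho$ is the average shortest-path length. KADABRA, Bavarian and SILVAN are still the sampling baselines in 2026 [7]. All of these bounds are of order at least $\lambda^{-2}$ in the worst case. Bounds free of graph parameters were known in special cases, notably undirected graphs with unique shortest paths [3].

For relative error $\varepsilon$ at all vertices with $b(v)\ge\theta$, these methods use $\tilde O(\varepsilon^{-2}\theta^{-1})$ samples. For one prescribed vertex, Abboud, Grandoni and Vassilevska Williams [8] need only $\tilde O(\varepsilon^{-2}\theta^{-1/2})$ runs. They sample both sources and targets, and treat heavy and light sources separately.

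### New results

Draw $s_1,\dots,s_k,t_1,\dots,t_k$ independently and uniformly from $V$. Define the *cross estimator*
$$\hat b(v)=\frac1{kn}\sum_{i=1}^k\sum_{t\in V}f_v(s_i,t)+\frac1{kn}\sum_{j=1}^k\sum_{s\in V}f_v(s,t_j)-\frac1{k^2}\sum_{i,j=1}^kf_v(s_i,t_j).\tag{1}$$

**Theorem 1 (additive error).** All values $\hat b(v)$ can be computed with $2k$ SSSP runs. With probability at least $1-\delta$,
$$\max_v|\hat b(v)-b(v)|\le\frac1k\min\Big\{89\Big(86+\ln\frac1\delta\Big),\ 6\Big(2+\ln\frac n\delta\Big)\Big\}.$$
In particular, $O(\lambda^{-1}\log(1/\delta))$ runs give error at most $\lambda$ at every vertex of any graph.

The next result is the direct counterpart of the main theorem of [1].

**Theorem 2 (adaptive sampling).** There is an algorithm that works in stages $k=2,4,8,\dots$. By the end of stage $k$ it has made $O(k\log(k/\delta))$ runs, and it outputs an interval $I_k(v)$ for each vertex. With probability at least $1-\delta$, simultaneously for all $k$ and $v$,
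$$b(v)\in I_k(v)\qquad\text{and}\qquad \sup_{y\in I_k(v)}|y-b(v)|\le\frac{16\sqrt{b(v)}}k+\frac{20}{k^2}.\tag{2}$$
Hence any stopping rule may be used. On the same event, and without knowing $\beta$ or $\theta$ in advance, the following hold.

- **(a)** Additive error $\lambda$ is certified at all vertices after $O\big(\frac{\sqrt\beta}{\lambda}\log\frac1{\lambda\delta}\big)$ runs.
- **(b)** Suppose the $q$-th largest centrality is $\theta>0$. After $O\big(\frac1{\varepsilon\sqrt\theta}\log\frac1{\varepsilon\theta\delta}\big)$ runs, the algorithm returns a set that contains every vertex with $b(v)\ge\theta$ and none with $b(v)<\theta/(1+\varepsilon)^2$. It also returns their centralities within a factor $1+\varepsilon$.

Up to logarithms, these three run counts are the square roots of the earlier all-vertex bounds $\lambda^{-2}$, $\beta\lambda^{-2}$ and $\varepsilon^{-2}\theta^{-1}$.

On some graphs, bidirectional BFS handles one pair much faster than a full run [1, 9]. Sampling pairs may then still be preferable. For that regime we remove the dependence on VD and $\rho$, using the estimator of [4].

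**Theorem 3 (pair sampling).** Let $x_1,\dots,x_k$ be independent uniform elements of $V^2$. There is an absolute constant $C$ such that, if $k\ge C\beta\lambda^{-2}\log\frac1{\beta\delta}$, then with probability at least $1-\delta$,
$$\max_v\Big|\frac1k\sum_i f_v(x_i)-b(v)\Big|\le\lambda .$$
In particular, $O(\lambda^{-2}\log(1/\delta))$ pairs always suffice. On unweighted graphs, each pair costs a constant times one bidirectional BFS of [1].

The independence from the graph in all three theorems comes from the following result.

**Theorem 4 (covering).** For every graph, every probability measure $\mu$ on $V^2$ and every $\gamma\in(0,1]$, there is a set $W\subseteq V$ with $|W|\le(22/\gamma)^{14}$ such that every $f_v$ is within $\gamma$ in $L_1(\mu)$ of some $f_w$ with $w\in W$.

Section 6 gives lower bounds. The graph-independent constants are large and not optimized, and I make no experimental claims.

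## 2. The cross estimator

Let $u$ be the uniform measure on $V$. Let $\mu_S$ and $\mu_T$ be the empirical measures of the $s_i$ and the $t_j$. Put $Z_v=\hat b(v)-b(v)$. Then (1) says
$$Z_v=-\int f_v\;d\big[(\mu_S-u)\otimes(\mu_T-u)\big].\tag{3}$$
The error is therefore a product of two sampling errors. This cancellation is the classical one behind Hoeffding's decomposition of U-statistics [10]. It is useful here because all three terms of (1) can be computed for all vertices at once.

**Lemma 5.** All values $\hat b(v)$ can be computed with $2k$ runs. Moreover, $\mathbb EZ_v=0$ and $\mathbb EZ_v^2\le b(v)/k^2$.

*Proof.* Fix a source $s$ and real weights $a(t)$, and let $\Delta(v)=\sum_ta(t)f_v(s,t)$. This is zero at $s$ and at unreachable vertices.

Call an arc $(v,y)$ *tight* if it lies on a shortest path from $s$. Given that a uniform shortest $s$–$t$ path visits $y$, it enters $y$ by the tight arc $(v,y)$ with probability $\sigma_{sv}/\sigma_{sy}$. So for reachable $v\ne s$ we have Brandes' recursion [2], with weights:
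$$\Delta(v)=\sum_{(v,y)\text{ tight}}\frac{\sigma_{sv}}{\sigma_{sy}}\big(a(y)+\Delta(y)\big).\tag{4}$$
One run evaluates this for all $v$, in order of decreasing distance from $s$. Runs from the $s_i$ with $a=u-\mu_T$ give the first and third terms of (1). Runs from the $t_j$ in the reversed graph with $a=u$ give the second.

For the moments, let
$$f^\circ(s,t)=f_v(s,t)-\frac1n\sum_{t'}f_v(s,t')-\frac1n\sum_{s'}f_v(s',t)+b(v).$$
Then $Z_v=-k^{-2}\sum_{i,j}f^\circ(s_i,t_j)$. The function $f^\circ$ has mean zero in each argument when the other is fixed. Hence the $k^2$ summands are centred and pairwise uncorrelated. Also, $f^\circ$ is an orthogonal projection of $f_v$ in $L_2(u\otimes u)$. Therefore $k^2\,\mathbb EZ_v^2=\|f^\circ\|_2^2\le\|f_v\|_2^2\le b(v)$. ∎

## 3. Proof of the covering theorem

Since arc lengths are positive, two facts hold.

- **(F1)** A shortest walk from $s$ is a simple path. It visits its vertices in strictly increasing order of distance from $s$.
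- **(F2)** Replacing the $y$–$z$ segment of a shortest path by any shortest $y$–$z$ path gives a shortest path.

For $x=(s,t)$, let $P_x$ be a uniformly random shortest $s$–$t$ path, or the empty path if there is none. Let $g_{yz}(x)$ be the probability that $y$ and $z$ are internal to $P_x$ and $y$ precedes $z$.

For $R\subseteq V$, let $\Sigma(R)$ be the union of all linear spaces spanned by at most two of the functions $g_{yz}$ with $y,z\in R$. In this section, norms and distances of functions are taken in $L_1(\mu)$.

**Proposition 6.** For every $U\subseteq V$,
$$\sum_{v\in U}\operatorname{dist}\big(f_v,\Sigma(U\setminus\{v\})\big)^3\le125 .$$

The proof uses Lindström–Gessel–Viennot path switching [11] and a determinant argument in the spirit of volume sampling [12]. It also uses the observation that two of any three paths through a pair of vertices visit them in the same order, which Bodwin used for distance preservers [13].

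*Proof.* **Step 1: contexts.** The *trace* of a path is the sequence of its internal vertices that lie in $U$. Say that $v$ has *context* $(y,z)$ on the path if $y,v,z$ are consecutive in the trace. For $v\in U$ and $c\in(U\setminus\{v\})^2$, let $F_{v,c}(x)$ be the probability that $v$ has context $c$ on $P_x$.

Given that $P_x$ visits $y$ and then $z$, its $y$–$z$ segment is a uniform shortest $y$–$z$ path, by (F2). Hence
$$F_{v,(y,z)}=\kappa\, g_{yz},\tag{5}$$
where $\kappa$ is the fraction of shortest $y$–$z$ paths whose trace is exactly $(v)$, or $0$ if there are no such paths. The number $\kappa$ does not depend on $x$.

Let $h_v(x)$ be the probability that $v$ is first or last in the trace of $P_x$. Then
$$f_v=h_v+\sum_cF_{v,c},\qquad \sum_{v\in U}\|h_v\|^3\le\sum_{v\in U}\|h_v\|\le2.\tag{6}$$

**Step 2: a determinant bound.** We claim that for all $x_1,x_2,x_3\in V^2$,
$$\sum_{v\in U}\ \sum_{c_1,c_2,c_3}\Big|\det\big(F_{v,c_j}(x_i)\big)_{i,j=1}^3\Big|\le48.\tag{7}$$

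Let $P_1,P_2,P_3$ be independent, with $P_i$ distributed as $P_{x_i}$. Let $A$ be the set of vertices that lie in all three traces. Call $v\in A$ *enclosed* if there are $y,z\in A$ and $i<j$ such that both $P_i$ and $P_j$ visit $y,v,z$ in this order. Call $(i,j,y,z)$ a *witness* for $v$.

*At most eight vertices of $A$ are not enclosed.* Give each such vertex three bits, one for each pair $i<j$. The bit is $1$ if some vertex of $A$ precedes it on both $P_i$ and $P_j$.

Let $v\ne w$ be non-enclosed. Two of the three paths order them in the same way, say $v$ before $w$ on $P_i$ and $P_j$. The corresponding bit of $w$ is $1$. The bit of $v$ is $0$, since otherwise $v$ would be enclosed. So non-enclosed vertices have distinct bit vectors, and there are at most eight of them.

*Enclosed vertices contribute nothing.* Fix $v,c_1,c_2,c_3$. Let $B$ be the random $0/1$ matrix whose $(i,j)$ entry indicates that $v$ has context $c_j$ on $P_i$. Its rows are independent, so the determinant in (7) equals $\mathbb E\det B$. If $v\notin A$, then $B$ has a zero row.

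If $v$ is enclosed, take its lexicographically first witness $(i,j,y,z)$ and exchange the $y$–$z$ segments of $P_i$ and $P_j$. This operation has three properties.

1. By (F2), the result is a triple of shortest paths for $x_1,x_2,x_3$. It therefore has the same probability.
2. The paths remain simple, and the total number of internal occurrences of each vertex is unchanged. So $A$ is unchanged. By (F1), the order in which each path visits $A$ is also unchanged. Hence the witnesses are the same, and the operation is an involution.
3. Since $y,z\in U$, the contexts of $v$ on $P_i$ and $P_j$ are determined by the exchanged segments. So rows $i$ and $j$ of $B$ are exchanged, and $\det B$ changes sign.

It follows that
$$\mathbb E\det B=\mathbb E\big[\det B\cdot\mathbf 1\{v\in A\text{ and }v\text{ is not enclosed}\}\big].$$
A vertex has at most one context on each path. For fixed paths, each of the six products in the expansion of $\det B$ therefore sums to at most $1$ over $(c_1,c_2,c_3)$. Thus the left side of (7) is at most $6\cdot 8=48$.

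**Step 3: approximation in a plane.** Fix $v\in U$ and let
$$\eta_v=\min_L\sum_c\operatorname{dist}(F_{v,c},L),$$
where $L$ ranges over the spaces spanned by at most two of the functions $F_{v,c}$. Put $D_0=1$ and
$$D_r=\sum_{c_1,\dots,c_r}\int\Big|\det\big(F_{v,c_j}(x_i)\big)_{i,j=1}^r\Big|\,d\mu(x_1)\cdots d\mu(x_r).$$

Let $r\in\{0,1,2\}$, and expand a determinant of order $r+1$ along its last row. As a function of $x_{r+1}$, it equals $M\,F_{v,c_{r+1}}$ plus an element of $L=\operatorname{span}(F_{v,c_1},\dots,F_{v,c_r})$. Here $M$ is the leading minor of order $r$, with $M=1$ if $r=0$. The norm of this function is at least $|M|\operatorname{dist}(F_{v,c_{r+1}},L)$.

Neither $M$ nor $L$ depends on $c_{r+1}$, so summing over $c_{r+1}$ gives at least $|M|\eta_v$. Summing and integrating over the remaining variables gives $D_{r+1}\ge\eta_vD_r$. Hence $\eta_v^3\le D_3$, and (7) yields $\sum_{v\in U}\eta_v^3\le48$.

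By (5) and (6), $\operatorname{dist}(f_v,\Sigma(U\setminus\{v\}))\le\eta_v+\|h_v\|$. The proposition follows from Minkowski's inequality in $\ell_3$, because $48^{1/3}+2^{1/3}<5$. ∎

**Proof of Theorem 4.** Let $W$ be a maximal set of vertices whose functions are at pairwise distance greater than $\gamma$. By maximality, $W$ has the covering property. It remains to bound its size.

Let $r=\lfloor16000\gamma^{-3}\rfloor$. We may assume $|W|>r$. By Proposition 6, every $(r+1)$-subset $U\subseteq W$ has at most $8000\gamma^{-3}\le(r+1)/2$ elements $v$ with $\operatorname{dist}(f_v,\Sigma(U\setminus\{v\}))\ge\gamma/4$.

Choose $U$ uniformly, choose $v\in U$ uniformly, and put $R=U\setminus\{v\}$. Given $R$, the vertex $v$ is uniform in $W\setminus R$. So for some $r$-set $R$, at least half of the vertices $v\in W\setminus R$ have an approximant $\phi_v\in\Sigma(R)$ with $\|f_v-\phi_v\|<\gamma/4$.

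These approximants have norm at most $1+\gamma/4$ and pairwise distance greater than $\gamma/2$. The balls of radius $\gamma/4$ around them are disjoint and lie in the ball of radius $1+\gamma/2$. Comparing volumes, a subspace of dimension at most two contains at most $(4/\gamma+2)^2\le36\gamma^{-2}$ approximants. The set $\Sigma(R)$ is a union of at most $r^4$ such subspaces. Therefore
$$|W|\le r+72r^4\gamma^{-2}\le73\cdot16000^4\,\gamma^{-14}\le(22/\gamma)^{14}.\qquad∎$$

## 4. Proofs of Theorems 1 and 3

For a random variable $Y$, write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. We use two standard inequalities.

- Markov's inequality gives $\Pr(|Y|>e\|Y\|_p)\le e^{-p}$.
- Bonami's inequality [14] says that a polynomial $Y$ of degree $d$ in independent uniform signs satisfies $\|Y\|_q\le(q-1)^{d/2}\|Y\|_2$ for all $q\ge2$.

The next lemma is Dudley's chaining argument applied to Theorem 4.

**Lemma 7.** Let $\mu$ be a probability measure on $V^2$ and let $\alpha\in\{1/2,1\}$. Let $X(h)$ be a random variable that depends linearly on $h:V^2\to\mathbb R$ and satisfies $\|X(h)\|_q\le q^\alpha\|h\|_{L_2(\mu)}$ for all $q\ge2$. Put $D=\max_v\|f_v\|_{L_2(\mu)}$. Then for every $p\ge2$ and every integer $J\ge0$,
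$$\big\|\max_v|X(f_v)|\big\|_p\le e\,(p+84+20J)^\alpha\,(D+2^{1-J}).$$

*Proof.* Consider $N$ functions $h$, each of $L_2(\mu)$-norm at most $r$. With $q=p+\ln N$,
$$\big\|\max_h|X(h)|\big\|_p\le N^{1/q}q^\alpha r\le e\,(p+\ln N)^\alpha r.\tag{8}$$

Let $W_j$ be the family of functions given by Theorem 4 for $\gamma=4^{-j}$. Then $\ln|W_j|\le44+20j$. Since $|f_v-f_w|\le1$, the family $W_j$ is a $2^{-j}$-net in $L_2(\mu)$. Since $V$ is finite, for large $j$ every $f_v$ coincides in $L_2(\mu)$ with a member of $W_j$.

Link each member of $W_j$ to a member of $W_{j-1}$ at distance at most $2^{1-j}$. Each $f_v$ is then a member of $W_J$ plus at most one link difference from each level $j>J$. Level $j$ has at most $|W_j|$ links. By (8), the required norm is at most
$$e(p+44+20J)^\alpha D+e\,2^{1-J}\sum_{i\ge1}2^{-i}(p+44+20J+20i)^\alpha .$$
Now apply Jensen's inequality, using $\sum_{i\ge1}2^{-i}=1$ and $\sum_{i\ge1}i2^{-i}=2$. ∎

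**Proof of Theorem 1.** The cost was shown in Lemma 5. Let $s_i',t_j'$ be independent copies of the samples, and set
$$H_v(i,j)=f_v(s_i,t_j)-f_v(s_i',t_j)-f_v(s_i,t_j')+f_v(s_i',t_j').$$
By (3), $-Z_v$ is the expectation of $k^{-2}\sum_{i,j}H_v(i,j)$ over the primed samples.

Exchanging $s_i$ with $s_i'$ negates row $i$ of every $H_v$. Exchanging $t_j$ with $t_j'$ negates column $j$. So multiplying $H_v(i,j)$ by $\xi_i\xi_j'$, for independent uniform signs $\xi_i,\xi_j'$, leaves the joint distribution unchanged. Jensen's inequality and the triangle inequality give
$$\big\|\max_v|Z_v|\big\|_p\le\frac4k\big\|\max_v|X(f_v)|\big\|_p,\qquad X(h)=\frac1k\sum_{i,j}\xi_i\xi_j'\,h(s_i,t_j).$$

Condition on the samples. By Bonami's inequality, $X$ satisfies the hypothesis of Lemma 7 with $\alpha=1$ and $\mu=\mu_S\otimes\mu_T$. Taking $J=0$ and using $D\le1$, we obtain
$$\big\|\max_v|Z_v|\big\|_p\le 12e(p+84)/k .$$
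Markov's inequality with $p=2+\ln(1/\delta)$ gives the first bound, since $12e^2<89$.

For the second bound, note that replacing $f_v$ by $f_v-\frac12$ does not change (3). The same symmetrization for a single vertex then gives $\|Z_v\|_p\le2p/k$. Apply Markov's inequality with $p=2+\ln(n/\delta)$ and a union bound, and use $2e<6$. ∎

**Proof of Theorem 3.** Let $Z$ be the maximum error, and let $X(h)=k^{-1/2}\sum_i\xi_ih(x_i)$. The usual symmetrization gives $\|Z\|_p\le2k^{-1/2}\|\max_v|X(f_v)|\|_p$.

Condition on the sample. Apply Lemma 7 to its empirical measure, with $\alpha=1/2$ and $J=\lceil\log_4(1/\beta)\rceil$. Here $D^2\le\beta+Z$ and $2^{-J}\le\sqrt\beta$. Writing $\zeta=(p+84+20J)/k$, we get
$$\|Z\|_p\le2e\sqrt\zeta\,\big(3\sqrt\beta+\|Z\|_p^{1/2}\big)\le6e\sqrt{\beta\zeta}+\tfrac12\|Z\|_p+2e^2\zeta .$$
So $\|Z\|_p\le12e\sqrt{\beta\zeta}+4e^2\zeta$.

Take $p=2+\ln(1/\delta)$. Then $\zeta=O(\lambda^2/(C\beta))$. Since $\beta\ge\lambda$, we have $e\|Z\|_p\le\lambda$ for large $C$, and Markov's inequality gives the error bound. The graph-independent sample size follows because $\beta\log(1/\beta)$ is bounded.

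It remains to bound the cost per pair. If $t$ is reachable from $s\neq t$, the bidirectional BFS of [1] ends with a set $\Pi$ of arcs such that each shortest $s$–$t$ path uses exactly one of them. The arc $(y,z)\in\Pi$ is used with probability $\sigma_{sy}\sigma_{zt}/\sigma_{st}$.

Let $a(y)$ be the total probability of the arcs of $\Pi$ leaving $y$, and evaluate (4) on the part of the graph explored from $s$. Then $f_v(s,t)=a(v)+\Delta(v)$ for each $v\ne s$ on that side. The side of $t$ is symmetric, and all other values are zero. The work is linear in the number of arcs scanned. ∎

## 5. Proof of Theorem 2

**The algorithm.** At stage $k$, let $\ell$ be the least positive odd integer such that
$$\min\Big\{n2^{-\ell},\ 2\,(22528\,\ell k^2)^{14}e^{-\ell/32}\Big\}\le\delta/k.\tag{9}$$
The second term shows that $\ell=O(\log(k/\delta))$. Compute $\ell$ independent copies of the cross estimator with parameter $k$, and let $\tilde b(v)$ be their median at $v$. Output
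$$I_k(v)=\Big\{y\ge0:\ |\tilde b(v)-y|\le\frac{4\sqrt y}k+\frac1{k^2}\Big\}.$$
This set is an interval, because $|\tilde b(v)-y|-4\sqrt y/k$ is convex in $y$. Its endpoints are found by solving quadratic equations in $\sqrt y$. Stage $k$ uses $2k\ell$ runs, so the total through stage $k$ is $O(k\log(k/\delta))$.

**Validity.** Let $\mathcal F$ be the event that $b(v)\notin I_k(v)$ for some $v$. We show that $\Pr(\mathcal F)$ is at most the left side of (9). Summing $\delta/k$ over $k=2,4,\dots$ then gives total failure probability at most $\delta$.

Let $Z_v^i$ be the error of copy $i$, and put
$$Y_v^i=|Z_v^i|-4\sqrt{b(v)}/k .$$
By Lemma 5 and Chebyshev's inequality, $\Pr(Y_v^i>0)\le1/16$. On $\mathcal F$, some $v$ has $Y_v^i>k^{-2}$ for at least $\ell/2$ indices $i\le\ell$. A union bound gives $\Pr(\mathcal F)\le n\,2^\ell\,16^{-\ell/2}=n2^{-\ell}$.

For the other bound we use the Vapnik–Chervonenkis double-sample argument. For the analysis only, draw further copies $\ell+1,\dots,2\ell$. Let $\mathcal B$ be the event that some $v$ satisfies both
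$$\#\{i\le\ell:Y_v^i>k^{-2}\}\ge\ell/2\qquad\text{and}\qquad\#\{i>\ell:Y_v^i>0\}\le\ell/4 .$$
Given the first $\ell$ copies and a vertex satisfying the first condition, the second holds with probability at least $3/4$, by Markov's inequality. So $\Pr(\mathcal F)\le2\Pr(\mathcal B)$.

Each of the $2\ell$ copies defines four measures: $u\otimes u$, $\mu_S\otimes u$, $u\otimes\mu_T$ and $\mu_S\otimes\mu_T$. Let $\mu$ be the average of all these $8\ell$ measures. Apply Theorem 4 with $\gamma=1/(1024\,\ell k^2)$, choosing $W$ as a function of $\mu$ alone.

If $\|f_v-f_w\|_{L_1(\mu)}\le\gamma$, then $|Z_v^i-Z_w^i|\le8\ell\gamma$ and $|b(v)-b(w)|\le4\gamma$. Hence, for all $i$,
$$|Y_v^i-Y_w^i|\le8\ell\gamma+\frac{8\sqrt\gamma}k\le\frac1{2k^2}.$$
Let $\chi_w^i$ be the indicator of $Y_w^i>1/(2k^2)$. On $\mathcal B$, some $w\in W$ therefore satisfies
$$\sum_{i=1}^\ell(\chi_w^i-\chi_w^{i+\ell})\ge\ell/4 .\tag{10}$$

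Now exchange copies $i$ and $i+\ell$ with probability $1/2$, independently for each $i\le\ell$. This preserves the joint distribution of the copies, and it changes neither $\mu$ nor $W$. For fixed data and fixed $w$, the sum in (10) becomes a sum of $\ell$ independent centred variables in $[-1,1]$. By Hoeffding's inequality, (10) has probability at most $e^{-\ell/32}$. Thus
$$\Pr(\mathcal B)\le(22/\gamma)^{14}e^{-\ell/32},$$
which gives the second term of (9).

From now on, assume that $b(v)\in I_k(v)$ for all $k$ and $v$.

**Width.** Let $y\in I_k(v)$ and $d=|y-b(v)|$. Using $\sqrt y\le\sqrt{b(v)}+\sqrt d$, we get
$$d\le\frac{8\sqrt{b(v)}}k+\frac{4\sqrt d}k+\frac2{k^2}\le\frac{8\sqrt{b(v)}}k+\frac d2+\frac{10}{k^2}.$$
This proves (2).

**Part (a).** Stop when all intervals have length at most $\lambda$. By (2) and $\beta\ge\lambda$, this happens at a stage $k=O(\sqrt\beta/\lambda)$.

**Part (b).** Let $L$ be the $q$-th largest lower endpoint. Call a vertex a *candidate* if its upper endpoint is at least $L$. Stop when every candidate's upper endpoint is at most $1+\varepsilon$ times its lower endpoint, and return the candidates.

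Since $L\le\theta$, every vertex with $b(v)\ge\theta$ is a candidate. At stopping, these vertices have lower endpoints at least $\theta/(1+\varepsilon)$, so $L\ge\theta/(1+\varepsilon)$. Every candidate then has $b(v)\ge L/(1+\varepsilon)\ge\theta/(1+\varepsilon)^2$.

To bound the stopping time, suppose $k\ge200/(\varepsilon\sqrt\theta)$. For $b(v)\ge\theta/4$, the error bound in (2) is at most $\varepsilon b(v)/4$. In particular, $L\ge3\theta/4$. A vertex with $b(v)<\theta/4$ has upper endpoint at most $\theta/2$, so it is not a candidate. Every candidate therefore has endpoint ratio at most $(1+\varepsilon/4)/(1-\varepsilon/4)\le1+\varepsilon$, and the algorithm stops. ∎

## 6. Lower bounds

**Proposition 8.** Let $\lambda\le1/600$. Consider algorithms that learn about an unweighted directed graph only through adaptively chosen forward or backward SSSP runs, each of which reveals every arc it can reach. Estimating the betweenness of one given vertex within $\lambda$, with probability at least $1/2$, requires $\Omega(1/\lambda)$ runs in the worst case. This holds for arbitrarily large graphs.

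*Proof.* Let $K\ge6$ be the largest even integer at most $1/(100\lambda)$, and let $w\ge1$ be any integer. Take a vertex $z$ and two sets $A$ and $B$, each made of $K$ groups of $w$ vertices. Include all arcs from $A$ to $z$ and from $z$ to $B$. For each group of $A$ and each group of $B$, an independent fair coin decides whether all or none of the arcs from the first to the second are present.

Let $N$ be the number of absent group pairs. Then $b(z)=w^2N/n^2$ and $n\le3Kw$. So the algorithm must determine $N$ within $9\lambda K^2$.

Any run reveals at most $K$ coins. After $K/2$ runs, at least $K^2/2$ coins are unseen, and they are still independent and fair. Each value of their sum has probability at most $\sqrt2/K$. The success probability is therefore at most
$$(18\lambda K^2+1)\frac{\sqrt2}K\le\sqrt2\Big(0.18+\frac16\Big)<\frac12 .\qquad∎$$

Thus Theorem 1 is optimal in this model for constant $\delta$. Proposition 8 is not a time lower bound for algorithms that may read the whole graph.

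**The exponent of $\theta$ is conditionally optimal.** This follows from the standard reduction from Orthogonal Vectors (compare [8]). Given sets $A,B$ of $N$ Boolean vectors of dimension $N^{o(1)}$, create a vertex for each vector and each coordinate. For $a\in A$ and $a'\in B$, add unit-length arcs $a\to i$ when $a_i=1$ and $i\to a'$ when $a'_i=1$. Add a vertex $z$, with arcs of length $1$ from $A$ and arcs of length $2$ to $B$.

Then $n^2b(z)$ is the number of orthogonal pairs. Suppose an algorithm could distinguish $b(z)=0$ from $b(z)\ge\theta$, for all $\theta$, in time $(m+n)^{1+o(1)}\theta^{-1/2+c}$ with $c>0$. Taking $\theta=n^{-2}$ would solve Orthogonal Vectors in time $N^{2-2c+o(1)}$. This would refute the randomized Strong Exponential Time Hypothesis [15].

**Theorem 3 fails for KADABRA's one-path estimator.** Take a directed chain of $h$ diamonds $z_{i-1}\to\{y_i,y_i'\}\to z_i$. Add $h$ vertices with arcs into $z_0$ and $h$ vertices with arcs from $z_h$. A uniform pair crosses the whole chain with probability at least $1/36$.

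Sample $k\ge\ln h$ pairs and one uniform shortest path for each. With probability tending to $1$ as $h\to\infty$, at least $k/72$ pairs cross the chain. Given such pairs, the $h$ differences between the visit counts of $y_i$ and $y_i'$ are independent, and each is a sum of at least $k/72$ fair signs.

By the standard lower bound on binomial tails, each difference exceeds $c\sqrt{k\ln h}$ with probability at least $h^{-1/2}$, for a small absolute $c>0$ and large $h$. So with probability tending to $1$, at least one does. Since $b(y_i)=b(y_i')$, the maximum error is $\Omega(\sqrt{\log(\mathrm{VD})/k})$. The factor $\log\mathrm{VD}$ in [1, 3] therefore cannot be removed without changing the estimator.
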